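\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[scale=.75]{geometry}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\BB{{\cal B}}
\newcommand\CC{{\cal C}}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cont{{\mathfrak c}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}
\title{Which nowhere-dense classes have strong modeling limits?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ne\v set\v ril and Ossona de Mendez conjectured that every first order convergent sequence of graphs from a nowhere-dense class has a strong modeling limit, i.e., a totally Borel limit object that satisfies the strong finitary mass transport principle. Grzesik, Kr\'al' and Mohr proved this for graphs with bounded tree-width. We show that the monotone classes for which the conjecture holds do not form a Borel family, and not even an analytic one. So the conjecture is false, and no condition on graph parameters or excluded substructures describes the classes for which it is true. We also show that the conjecture holds for all nowhere-dense classes if definable sets are only required to be Lebesgue measurable.
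\end{abstract}

\section{Introduction}
\label{sec:intro}

The aim of the theory of graph limits is to replace a sequence of large graphs with a single analytic object. Convergent sequences of dense graphs are represented by graphons, and Benjamini-Schramm convergent sequences of graphs with bounded degree are represented by graphings; see~\cite{Lov12} for both theories. First order convergence, proposed by Ne\v set\v ril and Ossona de Mendez~\cite{NesO16,NesO20}, refines the two notions at once. It asks that, for each first order formula, the probability that randomly chosen vertices satisfy the formula converges. The corresponding limit object is a \emph{modeling}, a graph on a standard probability space in which all definable sets are Borel. Formal definitions are given in Subsection~\ref{subsec:fo}.

It is known exactly which monotone classes have such limits. The next theorem was stated in~\cite{NesO19}. A gap in the proof of its existence part was closed by Braunfeld, Ne\v set\v ril and Ossona de Mendez~\cite{BraNO25}, who also extended that part to monadically stable classes.

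\begin{theorem}[\cite{NesO19,BraNO25}]
\label{thm:known}
A monotone class of graphs is nowhere-dense if and only if all its first order convergent sequences have modeling limits.
\end{theorem}

The measure of a modeling need not be compatible with its edges. For instance, a perfect matching can join a null set to a set of full measure. The strong finitary mass transport principle rules this out, and it is the condition that makes a modeling with bounded degree a graphing. We call a modeling \emph{strong} if it satisfies the principle, and we say that a class \emph{admits strong modeling limits} if each of its first order convergent sequences has a modeling limit that is strong.

\begin{conjecture}[{\cite[Conjecture 6.1]{NesO19}}]
\label{conj}
Every nowhere-dense monotone class of graphs admits strong modeling limits.
\end{conjecture}

The conjecture was verified for graphs with bounded tree-depth~\cite{NesO20}, for trees~\cite{NesO16}, for graphs with bounded path-width~\cite{Gaj17}, and finally by Grzesik, Kr\'al' and Mohr~\cite{GrzKM} for graphs with bounded tree-width.

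Behind Conjecture~\ref{conj} lies a wider question: what is the counterpart of Theorem~\ref{thm:known} for strong modeling limits? Our main result is that there is none. A class of graphs is a subset of a countable set, so a family of classes is a subset of the Cantor space. Conditions stated in terms of excluded subgraphs or minors, or in terms of boundedness or growth of countably many graph parameters, define Borel families. Being nowhere-dense and having bounded expansion are two examples. Conditions that in addition ask for an auxiliary object, such as a sparse class from which the given class is obtained by a transduction, define analytic families.

\begin{theorem}
\label{thm:main}
The family of nowhere-dense monotone classes of graphs that admit strong modeling limits is not analytic. In particular, it is not Borel.
\end{theorem}

Hence Conjecture~\ref{conj} is false. Moreover, replacing its hypothesis with any other condition of the kinds listed above gives a statement that is either false or not best possible.

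Our second result locates the source of this complexity. The definition of a modeling is sometimes phrased, as in~\cite{GrzKM}, by requiring that definable sets are measurable in the product measure. If the product measures are completed, this gives a weaker notion, which we call a \emph{Lebesgue modeling}. For this notion the conjecture is true.

\begin{theorem}
\label{thm:lebesgue}
Every first order convergent sequence of graphs from a nowhere-dense class has a Lebesgue modeling limit that satisfies the strong finitary mass transport principle for all Lebesgue measurable sets.
\end{theorem}

The limit in Theorem~\ref{thm:lebesgue} is built using the axiom of choice, and by Theorem~\ref{thm:main} it cannot be Borel in general. However, its vertices of finite degree induce a measure preserving Borel graph once a null set is removed, so it does yield a graphing.

To prove Theorem~\ref{thm:main}, we assign a graph to every finite sequence of positive integers. Each graph consists of many copies of the previous one, placed on a random structure with large girth. This device goes back to Erd\H os~\cite{Erd59} and to Ne\v set\v ril and R\"odl~\cite{NesR78}, and it was used to control invariant measures by Angel, Kechris and Lyons~\cite{AngKL14}. Along an infinite branch of sequences, mass transport forces two measures with disjoint supports to coincide, so there is no strong modeling limit. If the branching is infinite instead, all long cycles open up in the limit, and we construct a strong modeling limit from a compact group containing a free product of continuum many compact subgroups. Thus strong modeling limits detect well-foundedness of trees. The use of descriptive complexity to exclude a characterization follows Todor\v cevi\'c and Vidny\'anszky~\cite{TodV21}.

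As in~\cite{Gaj17,GrzKM}, our constructions of limits have a decomposition step and a composition step. The former works with types over a countable submodel of an ultraproduct, as in~\cite{BraNO25}. In the latter, non-algebraic types are replaced with continua of vertices, an idea familiar from~\cite{PetV10,AckFP16}.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:towers} defines the graphs and presents the obstruction. Sections~\ref{sec:decompose} and~\ref{sec:compose} contain the two steps of the constructions, including the proof of Theorem~\ref{thm:lebesgue}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Notation}
\label{sec:notation}

We write $\NN$ for the set of positive integers, $[k]$ for $\{1,\ldots,k\}$, $\cont$ for the cardinality of the continuum, and $|G|$ for the number of vertices of a graph $G$. Graphs are simple, and a \emph{colored graph} is a graph with finitely many unary predicates. A class of finite graphs is \emph{monotone} if it is closed under taking subgraphs. It is \emph{nowhere-dense} if for every $r$ there is $t$ such that no graph of the class contains a subdivision of $K_t$ in which each edge is replaced with a path of length at most $r$.

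We refer to~\cite{EbbF05} for first order logic and to~\cite{Kec95} for descriptive set theory. We use two standard theorems freely: the image of a Borel set under an injective Borel map is Borel (Lusin-Souslin), and so is the projection of a Borel set with countable sections (Lusin-Novikov).

\subsection{First order convergence}
\label{subsec:fo}

If $\varphi$ is a first order formula with $k$ free variables and $G$ is a finite graph, then $\langle\varphi,G\rangle$ is the probability that $k$ independent uniformly random vertices satisfy $\varphi$. A sequence $(G_n)_{n\in\NN}$ is \emph{first order convergent} if $\langle\varphi,G_n\rangle$ converges for every $\varphi$. Every sequence has such a subsequence.

A \emph{modeling} is a graph $M$ on a standard Borel space with a Borel probability measure $\mu_M$ such that every first order formula defines a Borel set. The measure of this set with respect to the appropriate power of $\mu_M$ is denoted by $\langle\varphi,M\rangle$. We say that $M$ is a \emph{limit} of $(G_n)_{n\in\NN}$ if $\langle\varphi,G_n\rangle$ tends to $\langle\varphi,M\rangle$ for every $\varphi$, including sentences. \emph{Lebesgue modelings} and their limits are defined in the same way, except that definable sets need only be measurable in the completions of the powers of $\mu_M$.

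A binary relation $\rho$ on $M$ satisfies the \emph{strong finitary mass transport principle} if the following holds for all measurable sets $A$ and $B$ and all $a,b\in\NN$. If each $v\in A$ satisfies $\rho(v,w)$ for at least $a$ vertices $w\in B$, and each $w\in B$ satisfies $\rho(v,w)$ for at most $b$ vertices $v\in A$, then
\[a\mu_M(A)\le b\mu_M(B).\]
The modeling is \emph{strong} if its adjacency relation satisfies the principle. Finite graphs with the uniform measure are strong modelings. A convergent sequence whose orders do not tend to infinity has a constant subsequence, and so it has a strong modeling limit.

A Borel graph on a standard probability space is \emph{measure preserving} if its adjacency relation is a union of countably many measure preserving Borel bijections between Borel sets. In such a graph,
\begin{equation}
\label{eq:mtp}
\int\sum_w F(v,w)\dd\mu(v)=\int\sum_v F(v,w)\dd\mu(w)
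\end{equation}
for every non-negative measurable function $F$ on the pairs of vertices lying in the same component.

\subsection{Families of graph classes}
\label{subsec:families}

We identify a class of graphs with a point of $\{0,1\}^{\cal G}$, where $\cal G$ is the countable set of isomorphism types of finite graphs. A family of classes is \emph{Borel} or \emph{analytic} if it is so as a subset of this space.

A \emph{tree on $\NN$} is a non-empty set of finite sequences of positive integers that is closed under taking prefixes. It is \emph{well-founded} if it does not contain all prefixes of an infinite sequence. The trees on $\NN$ form a compact metrizable space, and the set of well-founded trees is not analytic~\cite[Section 27.A]{Kec95}.

\section{Towers of words}
\label{sec:towers}

For a word $W=w_1\cdots w_L$, let $H(W)$ be the following graph. It has a vertex for each \emph{position} $x\in[L]$ and a vertex for each \emph{letter} occurring in $W$. Consecutive positions are adjacent, and the position $x$ is adjacent to the letter $w_x$.

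For sets $A$ and $B$ of letters and $i\in\{1,2\}$, let $e_i(A,B)$ be the number of ordered pairs $(x,x')$ of positions such that $|x-x'|=i$, $w_x\in A$ and $w_{x'}\in B$. We call $W$ \emph{$\delta$-balanced} if $|e_1(A,B)-e_2(A,B)|\le\delta L$ for all $A$ and $B$. This property is preserved by reversing the word and by renaming its letters.

\begin{lemma}
\label{lm:random}
For all $k,g\in\NN$ and $\delta>0$, there exist $m\ge2$ and injective maps $f_1,\ldots,f_m$ from $[k]$ to a set of letters with the following properties.
\begin{itemize}
\item[(i)] Let $J$ be the graph obtained from the path $1,\ldots,m$ by joining each index $i$ to the letters in the image of $f_i$. Then $J$ has no cycle of length at most $g$.
\item[(ii)] For all sets $A$ and $B$ of letters, there is $p\in[0,1]$ such that, for all distinct $a,b\in[k]$, the number of indices $i$ with $f_i(a)\in A$ and $f_i(b)\in B$ differs from $pm$ by at most $\delta m$.
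\end{itemize}
\end{lemma}

\begin{proof}
Fix an integer $c\ge8/\delta^2$, let $n$ be large, and set $m=cn$. Choose all values $f_i(a)$ independently and uniformly from a set $\Lambda$ of $n$ letters, and let $p=|A\cap\Lambda||B\cap\Lambda|/n^2$. By Hoeffding's inequality and the union bound, (ii) holds with $\delta/2$ in place of $\delta$ with probability at least
\[1-2k^24^n\exp(-\delta^2m/2)=1-o(1).\]

A cycle of $J$ of length at most $g$ that contains $t\ge1$ letters is described by these letters, by $t$ subpaths of $1,\ldots,m$, and by a pair $(i,a)$ for each of its $2t$ edges at letters. These pairs are distinct. So the expected number of such cycles is at most $n^t(2gm)^tk^{2t}n^{-2t}=O(1)$. The expected number of non-injective maps $f_i$ is also $O(1)$. Hence there is an outcome in which (ii) holds with $\delta/2$, and in which at most $\delta m/2$ indices lie on a short cycle or have a non-injective map. For each of these indices, replace $f_i$ with a bijection onto $k$ new letters used by no other map. Both properties now hold.
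\end{proof}

We define a word $W_s$ for every finite sequence $s$ of positive integers. Let $g(s)$ be seven plus the sum of the entries of $s$. For the empty sequence, set $W_\emptyset=1234\,1234\,1234\,1234$. Otherwise, let $s^-$ be $s$ without its last entry, and identify the letters of $W_{s^-}$ with $[k]$. Apply Lemma~\ref{lm:random} with $k$, $g(s)$ and $\delta=1/g(s)$, and set
\[W_s=f_1(W_{s^-})\,f_2(W_{s^-})\cdots f_m(W_{s^-}).\]
We write $H_s$ for $H(W_s)$.

If $u$ is a prefix of $s$, then $W_s$ is a concatenation of words obtained from $W_u$ by renaming letters. The corresponding copies of $H_u$ in $H_s$ are the \emph{$u$-pieces} of $H_s$. They are edge-disjoint, and each position belongs to exactly one of them.

\begin{lemma}
\label{lm:tower}
The graphs $H_s$ have the following properties.
\begin{itemize}
\item[(a)] If $u$ is a proper prefix of $s$ and $u^+$ is the next longer prefix, then every cycle of $H_s$ of length at most $g(u^+)$ lies in a $u$-piece.
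\item[(b)] The graph $H_s$ has no cycle of length $3$, $4$, $5$ or $7$, and its positions are exactly its vertices of degree at most three.
\item[(c)] If $s$ has $j\ge1$ entries, then $W_s$ is $(5/j)$-balanced.
\item[(d)] The class of all subgraphs of the graphs $H_s$ is nowhere-dense.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $g$ increases along the prefixes of $s$, it is enough to treat $u=s^-$ and use induction. Let $C$ be a cycle of length at most $g(s)$, and map each of its positions to the index of its piece. The image of $C$ is a connected subgraph of $J$ with at most $g(s)$ edges, so it is a tree. If this tree contained an edge between two indices, the unique preimage of that edge would be a bridge of $C$. If it contained a letter with two neighbors, that letter would be a cut vertex of $C$. So the tree contains a single index, as required.

(b) The graph $H_\emptyset$ is bipartite and has no cycle of length four, so the first claim follows from (a). The second holds because every letter of $W_s$ occurs at least four times.

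(c) Let $L$ be the length of $W_{s^-}$, and let $\delta$, $m$ and $p$ be as in Lemma~\ref{lm:random} for the sets $A$ and $B$. By (b), positions of $W_{s^-}$ at distance $i\in\{1,2\}$ carry distinct letters. So each of the $2(L-i)$ ordered pairs of such positions contributes $pm\pm\delta m$ to $e_i(A,B)$. Pairs lying in different pieces contribute between $0$ and $2im$. Hence $|e_i(A,B)-2pLm|\le2\delta Lm+2im$, and $W_s$ is $(4\delta+6/L)$-balanced. Finally, $\delta\le1/j$ and $L\ge16\cdot2^{j-1}\ge6j$.

(d) Consider a subdivision of $K_t$, $t\ge3$, in $H_s$ whose paths have length at most $r$. Let $u$ be the longest prefix of $s$ with $g(u)\le3r+7$. By (a), each subdivided triangle lies in a $u$-piece. Since the pieces are edge-disjoint, all the triangles lie in the same piece. So $t\le|H_u|$, and there are only finitely many $u$ with $g(u)\le3r+7$.
\end{proof}

We now show that an infinite tower is an obstruction.

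\begin{theorem}
\label{thm:obstruction}
Let $s_1,s_2,\ldots$ be the non-empty prefixes of an infinite sequence of positive integers. No strong modeling satisfies every first order sentence that holds in all but finitely many of the graphs $H_{s_j}$.
\end{theorem}

\begin{proof}
Suppose that $M$ is such a modeling, with measure $\mu$. Let $P$ be the set of its vertices of degree at most three, and let $\Lambda$ be the set of the remaining vertices. The following facts are expressed by sentences that hold in $H_{s_j}$ for large $j$, and so they hold in $M$.
\begin{itemize}
\item Each $x\in P$ has exactly one neighbor $h(x)$ in $\Lambda$, and each vertex of $\Lambda$ has a neighbor in $P$.
\item The components of $M[P]$ are two-way infinite paths and two rays.
\item There is no cycle of length $3$, $5$ or $7$.
\end{itemize}
In addition, every finite subgraph of $M$ embeds in infinitely many of the graphs $H_{s_j}$ so that $P$ goes to positions and $\Lambda$ goes to letters. Otherwise, the sentence denying such an embedding would hold in $M$.

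The mass transport principle gives $\mu(\Lambda)\le\mu(P)$, so $\mu(P)\ge1/2$. By~\cite{KecST99}, the set $P$ has a finite Borel partition in which distinct vertices at distance at most two in $M[P]$ lie in different parts. The edges between two parts form a matching. Applying the principle in both directions, with $a=b=1$, to a Borel set and its image under such a matching shows that $M[P]$ is measure preserving. In particular, the two rays are null, and we remove them from $P$.

For $i\in\{1,2\}$, define a measure $\nu_i$ on $\Lambda^2$ by
\[\nu_i(D)=\int_P\bigl|\{x'\in P:\ \mathrm{dist}(x,x')=i,\ (h(x),h(x'))\in D\}\bigr|\dd\mu(x),\]
where distances are taken in $M[P]$. Both measures have total mass $2\mu(P)>0$. The measure $\nu_i$ is concentrated on the set of pairs joined by a walk of length $i+2$. These two sets are definable, hence Borel. They are disjoint, because a closed walk of length seven contains an odd cycle of length at most seven. We obtain a contradiction by showing that $\nu_1=\nu_2$.

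Fix Borel sets $A,B\subseteq\Lambda$. Then $\nu_1(A\times B)-\nu_2(A\times B)=\int_PF\dd\mu$, where $F(x)$ is the difference of the two integrands; note that $|F|\le2$. By~\eqref{eq:mtp}, for every $L\in\NN$,
\[\int_PF\dd\mu=\int_P\frac1{2L+1}\sum_{\mathrm{dist}(x,x')\le L}F(x')\dd\mu(x).\]
Fix $j$, and let $\ell_j$ be the length of $W_{s_j}$. The values of $h$ on the $2L+1$ vertices around $x$ form a word. Up to reversal and renaming, this word is a contiguous part of $W_{s_{j'}}$ for some $j'\ge j$. So it consists of copies of $W_{s_j}$ and at most $2\ell_j$ further positions. By Lemma~\ref{lm:tower}(c), the sum of $F$ over one copy is at most $5\ell_j/j+4$ in absolute value, where the term $4$ accounts for the pairs that leave the copy. Hence
\[\Bigl|\int_PF\dd\mu\Bigr|\le\frac5j+\frac4{\ell_j}+\frac{4\ell_j}{2L+1}.\]
Letting first $L$ and then $j$ tend to infinity, we see that $\nu_1$ and $\nu_2$ agree on all Borel rectangles. So they are equal.
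\end{proof}

\section{Decomposition step}
\label{sec:decompose}

In this section and the next, $(G_n)_{n\in\NN}$ is a first order convergent sequence of colored graphs from a nowhere-dense class, and $|G_n|\to\infty$. We need the following result.

\begin{theorem}[\cite{NesO16c}]
\label{thm:residual}
For every nowhere-dense class, $r\in\NN$ and $\varepsilon>0$, there is $N$ such that every graph $G$ of the class has a set of at most $N$ vertices after whose removal every ball of radius $r$ has at most $\varepsilon|G|$ vertices.
\end{theorem}

Let $U$ be an ultraproduct of the graphs $G_n$ along a non-principal ultrafilter, and let $\lambda_k$ be the Loeb measure on $U^k$; see~\cite{EleS12}. We write $\lambda$ for $\lambda_1$. The set defined in $U$ by a formula $\varphi$ has measure $\lim\langle\varphi,G_n\rangle$. We use \emph{saturation} in the following form: countably many internal conditions on a vertex, or on an internal set, can be satisfied simultaneously if any finitely many of them can. Recall also that $U$ and all its infinite internal subsets have cardinality $\cont$.

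By Theorem~\ref{thm:residual}, for all $r,m\in\NN$ there is a finite set $Z_{r,m}\subseteq U$ such that all balls of radius $r$ in $U\setminus Z_{r,m}$ have measure at most $1/m$. We fix a countable Boolean algebra $\BB$ of internal subsets of $U$ with the following properties.
\begin{itemize}
\item[(B1)] $\BB$ contains the color classes, the singletons of all the sets $Z_{r,m}$, and, for every $m$, the parts of a finite partition of $U$ into sets of measure at most $1/m$.
\item[(B2)] $\BB$ contains every subset of $U$ that is definable using members of $\BB$ as unary predicates.
\item[(B3)] Every non-empty member of $\BB$ contains a vertex $z$ with $\{z\}\in\BB$.
\item[(B4)] Let $A_1,B_1,\ldots,A_t,B_t\in\BB$, and suppose that the edges joining $A_i$ to $B_i$ for some $i$ form a graph with bounded degree. For every $r$, there is a finite partition of $U$ into members of $\BB$ that separates distinct vertices at distance at most $r$ in this graph.
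\end{itemize}
Internal partitions as in (B4) come from greedy colorings of the finite graphs, so $\BB$ is obtained by closing under the four requirements countably many times.

Let $Z$ be the countable set of vertices $z$ with $\{z\}\in\BB$. By (B2) and (B3), $Z$ is an elementary substructure of $U$ in the language with the predicates from $\BB$. Finite members of $\BB$ are contained in $Z$, and infinite members contain infinitely many vertices of $Z$. The components of $U\setminus Z$ are called \emph{cells}. By (B1), almost every $k$-tuple of vertices has its entries in $k$ distinct cells.

A \emph{type} is an ultrafilter of $\BB$, and $S$ is the compact metrizable space of types. The type of a vertex $v$ is $\tau(v)=\{B\in\BB:v\in B\}$. By saturation, every type is the type of some vertex. The principal types are those of the vertices of $Z$, and we identify them with these vertices. The measure $\lambda$ induces an atomless Borel probability measure $\mu$ on $S$, and the types of a $\lambda_k$-random tuple have distribution $\mu^k$.

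The first part of the next lemma is a form of Ivanov's description of forking in sparse graphs~\cite{Iva93}, and the second part is close to a lemma of~\cite{BraNO25}. We include a direct proof.

\begin{lemma}
\label{lm:cells}
\leavevmode
\begin{itemize}
\item[(a)] For every $v\notin Z$ and $r\in\NN$, there is a finite set $Z_0\subseteq Z$ such that the ball of radius $r$ around $v$ in $U\setminus Z_0$ is disjoint from $Z$.
\item[(b)] For every formula $\varphi$ with $k$ free variables, there is a Borel set $S_\varphi\subseteq S^k$ such that vertices $v_1,\ldots,v_k$ from distinct cells satisfy $\varphi$ if and only if $(\tau(v_1),\ldots,\tau(v_k))\in S_\varphi$. Consequently, $\mu^k(S_\varphi)=\lim\langle\varphi,G_n\rangle$.
\item[(c)] Every non-principal type occurs in $\cont$ different cells.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Z_0$ consist of the vertices of $Z$ that can be reached from $v$ by a path of length at most $r$ with no other vertex in $Z$. Suppose that $Z_0$ is infinite. Such paths can be chosen to form a tree of bounded depth, which has a vertex of infinite degree. So some vertex outside $Z$ is joined to distinct vertices $z_1,z_2,\ldots$ of $Z$ by internally disjoint paths of length at most $r$ whose inner vertices are outside $Z$. Since $Z$ is an elementary substructure, for every $t$ it contains a vertex joined to $z_1,\ldots,z_t$ by such paths inside $Z$, and this configuration can avoid any given finite set of other vertices. Repeating this yields a subdivision of $K_t$ with paths of length at most $2r$. As $t$ is arbitrary, the class is not nowhere-dense, a contradiction.

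(b) We first show that the types of $v_1,\ldots,v_k$ determine whether $\varphi$ holds; here $\varphi$ may use the predicates from $\BB$. By Gaifman's Locality Theorem, there is $r$, depending only on $k$ and the quantifier depth, such that the truth of a formula at $k$ vertices with pairwise distances greater than $r$ depends only on the formulas satisfied by the individual vertices. Consider two tuples with the same types, each with entries in distinct cells, and choose $Z_0$ as in (a) for all $2k$ vertices. In $U\setminus Z_0$, the entries of each tuple have pairwise distances greater than $r$. The formula $\varphi$ translates to a formula of the same depth about $U\setminus Z_0$ with predicates for the neighborhoods of the vertices of $Z_0$. By (B2), vertices of the same type satisfy the same formulas in this structure. The claim follows.

Now let $\Theta$ be the compact metrizable space of complete $k$-types of $U$ in the language with the predicates from $\BB$. Two vertices outside $Z$ lie in the same cell if and only if there is $r$ such that their distance in $U\setminus Z_0$ is at most $r$ for every finite $Z_0\subseteq Z$. So the tuples with entries in distinct cells correspond to a Borel subset of $\Theta$. The continuous map $\Theta\to S^k$ is injective on this subset. We let $S_\varphi$ be the image of its part defined by $\varphi$.

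(c) Let $v$ have a non-principal type $p$, and let $Z_1\subseteq Z_2\subseteq\cdots$ be sets given by (a) for the radii $1,2,\ldots$. Fix $B\in p$ and $r_0\in\NN$. We can successively choose arbitrarily many vertices of $(B\cap Z)\setminus Z_{r_0}$ that, for each $r\le r_0$, have pairwise distances greater than $r$ in $U\setminus Z_r$. Indeed, $v$ lies in $B\setminus Z_{r_0}$ and is far from the vertices chosen so far, so some vertex of $Z$ has these properties too. By saturation, there is an infinite internal set of vertices of type $p$ that have pairwise distances greater than $r$ in $U\setminus Z_r$ for every $r$. They lie in distinct cells.
\end{proof}

For $B\in\BB$, let $N_m(B)\in\BB$ be the set of vertices with at least $m$ neighbors in $B$. For types $p$ and $q$, define
\[d(p,B)=\sup\{m\ge0:N_m(B)\in p\}\qquad\text{and}\qquad d(p,q)=\min_{B\in q}d(p,B).\]
These are Borel functions. A vertex of $U$ of type $p$ has $d(p,B)$ neighbors in $B$ and, by saturation, $d(p,q)$ neighbors of type $q$. In both cases, the value $\infty$ corresponds to $\cont$ neighbors. In particular, $d(p,q)>0$ if and only if $d(q,p)>0$. If $z\in Z$ and $q$ is non-principal, then $d(z,q)\in\{0,\infty\}$, since finite members of $\BB$ are contained in $Z$.

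We say that $p$ and $q$ are \emph{matched} if $d(p,q)$ and $d(q,p)$ are both positive and finite. Let $R$ be the Borel graph on $S$ formed by the matched pairs.

\begin{lemma}
\label{lm:matched}
\leavevmode
\begin{itemize}
\item[(a)] If $p$ and $q$ are matched, then $p\ne q$ and $d(p,q)=1$. Every closed walk in $R$ lifts to a closed walk in $U$, starting from any vertex of the initial type.
\item[(b)] The graph $R$ is measure preserving.
\item[(c)] There is a Borel set $X$ of non-principal types such that $\mu(X)=1$, the set $X$ is a union of components of $R$, and $d(q,p)=\infty$ whenever $p\in X$, $d(p,q)>0$ and $q$ is not matched to $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For matched $p$ and $q$, choose $A\in p$, $B\in q$ and $m$ with $d(p,B),d(q,A)<m$. The edges between $A\setminus N_m(B)$ and $B\setminus N_m(A)$ form a graph with bounded degree, and they include all edges between the types $p$ and $q$. So (B4) implies that a walk in $U$ whose consecutive types are matched cannot join distinct vertices of the same type. All three claims follow.

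(b) By (a), we can take $A$ and $B$ disjoint and $m=2$. After uncovered vertices are discarded, the edges between the two sets form a perfect matching between a member of $p$ and a member of $q$. This matching preserves $\BB$ and $\lambda$. So it induces a measure preserving homeomorphism between clopen subsets of $S$, which maps $p$ to $q$ and consists of matched pairs. There are countably many such homeomorphisms.

(c) Suppose that $d(q,p)$ is finite and $d(p,q)=\infty$. Choose $A\in p$ with $m=d(q,A)$ finite, and let $B=U\setminus N_{m+1}(A)$. Then $B\in q$, so $p$ contains $A\cap N_t(B)$ for every $t$. Counting the edges between $A$ and $B$ gives $t\lambda(A\cap N_t(B))\le m$. As there are countably many pairs $(A,m)$, all such types $p$ lie in a Borel null set. Add $Z$ to this set, and let $X$ be the union of the components of $R$ that avoid it.
\end{proof}

\section{Composition step}
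\label{sec:compose}

Both constructions in this section have the same outline. Above each type in $X$ we place a probability space of vertices, and these spaces are joined along the edges of $R$. Every other neighbor of a typical vertex then receives so many neighbors in every set of positive measure that it cannot take part in a violation of the mass transport principle.

\subsection{Lebesgue modelings}

\begin{proof}[Proof of Theorem~\ref{thm:lebesgue}]
We may assume that $|G_n|\to\infty$. We turn the graph $U$ itself into a Lebesgue modeling.

\textbf{Vertex set.}
Choose a type $p_O$ in each component $O$ of $R[X]$. By Lemma~\ref{lm:cells}(c) and a recursion of length $\cont$, we can assign to each $O$ a family of $\cont$ cells containing vertices of type $p_O$, so that no cell is assigned twice and $\cont$ cells remain unassigned. For $p\in O$, let $F_p$ be the set of vertices of type $p$ in the cells assigned to $O$. By Lemma~\ref{lm:matched}(a), following matched edges gives a bijection from $F_{p_O}$ to $F_p$ that does not depend on the route. All these sets have cardinality $\cont$.

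For every $p\in O$ and every vertex $y$ with $\cont$ neighbors in $F_p$, consider the subset of $F_{p_O}$ corresponding to these neighbors. This is a family of at most $\cont$ sets, each of cardinality $\cont$. There is a bijection from $F_{p_O}$ to $[0,1]$ under which each of these sets meets each uncountable Borel set in infinitely many points. It is built by a recursion of length $\cont$, as for Bernstein sets. At each step fewer than $\cont$ points have been used, so we can serve the next requirement and also include the next point of the domain and of the range.

These bijections identify $V_0=\bigcup_{p\in X}F_p$ with $X\times[0,1]$ in such a way that $(p,t)$ is adjacent to $(q,t)$ whenever $p$ and $q$ are matched. We equip $V_0$ with the product of $\mu$ and the Lebesgue measure. The remaining $\cont$ vertices are identified with a further copy of $[0,1]$, of measure zero.

\textbf{Measure.}
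The components of $R$ are countable and $\mu$ is atomless. So almost every $k$-tuple lies in $V_0^k$ and has its types in distinct components of $R$, and hence its entries in distinct cells. By Lemma~\ref{lm:cells}(b), the set defined by a formula $\varphi$ differs from $S_\varphi\times[0,1]^k$ by a null set. Therefore $U$ is a Lebesgue modeling limit of the sequence.

\textbf{Strong finitary mass transport principle.}
Let $A$, $B$, $a$ and $b$ satisfy the hypothesis of the principle. After removing a null set from $A$, we may assume that $A$ is a Borel subset of $V_0$ and that each non-empty set $A\cap F_p$ has positive Lebesgue measure.

Let $y\in B$ be a neighbor of $(p,t)\in A$, and suppose that $\tau(y)$ is not matched to $p$. By Lemma~\ref{lm:matched}(c), $y$ has $\cont$ neighbors of type $p$. If $y\notin Z$, they lie in the cell of $(p,t)$, and so in $F_p$. If $y\in Z$, then $y$ is adjacent to all of $F_p$. In both cases, the choice of the bijections gives $y$ infinitely many neighbors in $A$, which is impossible. So every edge between $A$ and $B$ has the form $(p,t)(q,t)$ with $p$ and $q$ matched. These edges form a measure preserving Borel graph on $V_0$, and~\eqref{eq:mtp} gives the required inequality.
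\end{proof}

An edge between two vertices of finite degree joins matched types. This justifies the remark after Theorem~\ref{thm:lebesgue}.

\subsection{Graphs with large girth}

For Theorem~\ref{thm:main}, we need a Borel construction in the case when the limit is a forest. Note that the average degree may be unbounded, so the results on trees and on bounded tree-width do not apply.

\begin{theorem}
\label{thm:girth}
Let $(G_n)_{n\in\NN}$ be a first order convergent sequence of colored graphs whose orders and girths tend to infinity. The sequence has a modeling limit in which every first order definable binary relation satisfies the strong finitary mass transport principle.
\end{theorem}

Such graphs form a nowhere-dense class, so Section~\ref{sec:decompose} applies. The graph $U$ is a forest, and by Lemma~\ref{lm:matched}(a) so is $R$. We first describe the graphs that are first order indistinguishable from $U$.

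Let $N$ be a graph with a map $\tau$ assigning a type to each vertex. A vertex $v$ \emph{lies in} $B\in\BB$ if $B\in\tau(v)$; this also defines the colors of $N$. We call $N$ \emph{faithful} if
\begin{itemize}
\item $N$ is a forest,
\item each principal type is the type of exactly one vertex, and
\item each vertex $v$ has exactly $d(\tau(v),B)$ neighbors lying in $B$, for every $B\in\BB$, where $\infty$ stands for any infinite number.
\end{itemize}
The graph $U$ is faithful. These conditions are first order in the language with the predicates from $\BB$, so they pass to elementary extensions.

We regard $Z$ as a subset of every faithful graph $N$, and we call the components of $N\setminus Z$ cells. Whether $v$ is adjacent to $z\in Z$ is determined by $\tau(v)$. The \emph{hull} of a tuple is the subgraph induced by its entries and by all paths in $N\setminus Z$ between them. Two tuples in faithful graphs are \emph{similar} if some isomorphism between their hulls preserves types and maps one tuple to the other.

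\begin{lemma}
\label{lm:similar}
Similar tuples satisfy the same formulas in the language with the predicates from $\BB$. In particular, all faithful graphs satisfy the same sentences.
\end{lemma}

\begin{proof}
We first show that at most one edge leaves each cell. Otherwise, there is a path $z,w,\ldots,z'$ of length $\ell\ge2$ between distinct vertices of $Z$ whose inner vertices are outside $Z$. Let $B\in\BB$ be the intersection of $N_1(\{z\})$ with the set obtained from $\{z'\}$ by applying $N_1$ exactly $\ell-1$ times. In a faithful graph, $B$ consists of the neighbors of $z$ that have a walk of length $\ell-1$ to $z'$. As the graph is a forest, $w$ is the only such vertex. But $B$ contains a vertex of $Z$ by (B3), a contradiction.

We may assume that the two graphs are $\omega$-saturated, since elementary extensions preserve hulls. Then a vertex of type $p$ has exactly $d(p,q)$ neighbors of type $q$. We verify that similarity has the back-and-forth property. Consider similar tuples $\bar v$ and $\bar v'$, which we may assume to list their hulls, and a new vertex $w$ in the first graph. If $w\in Z$, we answer with the same vertex.

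Suppose that the cell of $w$ meets $\bar v$. By adding the vertices of the path from $\bar v$ to $w$ one at a time, we may assume that $w$ is adjacent to an entry $u$ in its cell. The vertex $u$ and the corresponding entry $u'$ have equally many neighbors of type $\tau(w)$, both in total and within the tuples. So $u'$ has such a neighbor outside $\bar v'$, and we answer with it.

Finally, suppose that the cell of $w$ avoids $\bar v$. For each entry $u'\notin Z$ of $\bar v'$ and each $\ell$, we require that every path of length $\ell$ from $u'$ to the answer contains the unique vertex of $Z$ adjacent to the cell of $u'$. If there is no such vertex, we require that there is no such path. All vertices of $Z$ satisfy these requirements, and every member of $\tau(w)$ meets $Z$. By saturation, some vertex of type $\tau(w)$ satisfies them too. Its cell avoids $\bar v'$, and we answer with it.
\end{proof}

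\begin{lemma}
\label{lm:limit}
Let $N$ be a faithful graph on a standard Borel space such that the adjacency relation and $\tau$ are Borel. Suppose that $N$ carries a Borel probability measure whose image under $\tau$ is $\mu$ and in which all cells are null. Then $N$ is a modeling limit of $(G_n)_{n\in\NN}$.
\end{lemma}

\begin{proof}
Paths in a forest are determined by their ends. So the set of pairs joined by a path of a given length in $N\setminus Z$ is an injective projection of a Borel set, and the vertices of the path are Borel functions of its ends. Hence $N^k$ splits into countably many Borel sets on each of which the entries in $Z$ are fixed, the hull has a fixed shape, and the vertices of the hull are Borel functions of the tuple.

Fix such a shape and a formula $\varphi$. We argue as at the end of the proof of Lemma~\ref{lm:cells}(b). The complete types of hulls of this shape form a Borel set, and by Lemma~\ref{lm:similar} each of them is determined by the types of the individual vertices. So $\varphi$ is equivalent to a Borel condition on the types of the vertices of the hull. Thus $N$ is a modeling.

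Almost every tuple has its entries in distinct cells. Such a tuple is similar to every tuple of $U$ with the same types and with entries in distinct cells, and one exists by Lemma~\ref{lm:cells}(c). Therefore $\langle\varphi,N\rangle=\mu^k(S_\varphi)=\lim\langle\varphi,G_n\rangle$.
\end{proof}

The next lemma will let us add neighbors without creating cycles. Let $K$ be the compact group $(\ZZ/2\ZZ)^\NN$.

\begin{lemma}
\label{lm:group}
There exist a compact metrizable group $\Gamma$ and a continuous map $(e,k)\mapsto k^e$ from $\{0,1\}^\NN\times K$ to $\Gamma$ such that $k\mapsto k^e$ is a homomorphism for each $e$, and $k_1^{e_1}\cdots k_m^{e_m}\ne1$ whenever $m\ge1$, all $k_i$ are non-zero and $e_i\ne e_{i+1}$ for all $i<m$.
\end{lemma}

\begin{proof}
Consider the free product of copies of $(\ZZ/2\ZZ)^n$ indexed by $\{0,1\}^n$. It is residually finite~\cite{Gru57}, so it has a finite quotient $\Gamma_n$ in which every non-empty reduced word of length at most $n$ is non-trivial. Let $\Gamma=\prod_n\Gamma_n$. The $n$-th coordinate of $k^e$ is the image of the first $n$ entries of $k$, taken in the factor indexed by the first $n$ entries of $e$. For large $n$, the $n$-th coordinate of a product as in the statement is the image of a reduced word of length $m\le n$.
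\end{proof}

We write $K^e$ for the subgroup $\{k^e:k\in K\}$ of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
We start by selecting the neighbors that a vertex must have. If $d(p,B)=\infty$, we choose a type $\sigma(p,B)$ that contains $B$ and satisfies $d(p,\sigma(p,B))=\infty$. To do so, go through a fixed enumeration of $\BB$. Intersect the current set with the next member if this keeps the value $\infty$, and with its complement otherwise. The resulting type is non-principal and is a Borel function of $p$. For non-principal types $p$ and $q$, set
\[c(p,q)=\begin{cases}
d(p,q)&\text{if $d(p,q)$ is finite,}\\
\infty&\text{if $q=\sigma(p,B)$ for some $B$,}\\
0&\text{otherwise.}
\end{cases}\]
Then $c(p,q)\le d(p,q)$, and for each $p$ there are only countably many $q$ with $c(p,q)>0$.

A \emph{port} at $p\in X$ is a triple $e=(p,q,i)$ such that $q$ is a non-principal type not matched to $p$, $i\in\NN$, and $i\le c(p,q)$. The ports form a standard Borel space, which we identify with a Borel subset of $\{0,1\}^\NN$.

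\textbf{Vertex set and edges.}
Let $V_0=X\times\Gamma\times[0,1]$. The vertex $(p,\gamma,t)$ has type $p$, and it is adjacent to $(p',\gamma,t)$ whenever $p$ and $p'$ are matched.

Let $V_1$ be the set of triples $(e,\gamma K^e,t)$, where $e=(p,q,i)$ is a port, $\gamma\in\Gamma$ and $t\in[0,1]$. This vertex has type $q$, and it is adjacent to the vertices $(p,\gamma k^e,t)$ for all $k\in K$. The set $V_1$ is a standard Borel space, being a Borel subset of the orbit space of a continuous action of $K$ on a compact metrizable space.

For $j\ge1$, the set $V_{j+1}$ consists of new pendant neighbors of the vertices of $V_j$. All neighbors that $v\in V_j$ has in $V_{j-1}$ have the same type, say $p$. For each non-principal $q\ne p$, we give $v$ exactly $c(\tau(v),q)$ new neighbors of type $q$. We also give it $\max\{c(\tau(v),p)-1,0\}$ new neighbors of type $p$.

Finally, we add the set $Z$, and we join $z\in Z$ to every vertex whose type contains $N_1(\{z\})$. Call the resulting graph $N$. Its vertex set is a standard Borel space, and its adjacency relation and types are Borel.

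\textbf{Numbers of neighbors.}
A vertex of $V_1$ with port $(p,q,i)$ has infinitely many neighbors of type $p$, and $d(q,p)=\infty$ by Lemma~\ref{lm:matched}(c). Together with the construction, this shows the following for every $v\notin Z$ and every type $q$. If $d(\tau(v),q)$ is finite, then $v$ has exactly that many neighbors of type $q$. If $q=\sigma(\tau(v),B)$ for some $B$, then it has infinitely many. Hence $v$ has $d(\tau(v),B)$ neighbors lying in $B$ for every $B\in\BB$.

A vertex $z\in Z$ has the same neighbors in $Z$ as it has in $U$, and its other neighbors have types $q$ with $d(z,q)=\infty$. The set $N_1(\{z\})\cap B$ is either a finite subset of $Z$ or contains infinitely many vertices of $Z$. So the count is right at $z$ as well. Note also that no vertex $v$ of $N$ has more than $d(\tau(v),q)$ neighbors of type $q$.

\textbf{Acyclicity.}
By the last remark, every non-backtracking walk in $N$ lifts to a non-backtracking walk in $U$ with the same types. A cycle through $z\in Z$ would lift to such a walk from $z$ to $z$, which is impossible in a forest.

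A cycle avoiding $Z$ lies in $V_0\cup V_1$. It meets $V_1$, because $R$ is a forest. Follow the cycle from a vertex of $V_0$, and let $e_1,\ldots,e_m$ be the ports of the vertices of $V_1$ on it. The coordinate $t$ never changes. The coordinate $\gamma$ changes only on passing through $V_1$, when it is multiplied by $k_i^{e_i}$ for some $k_i\ne0$. We have $e_i\ne e_{i+1}$, since otherwise the two vertices of $V_1$ would have the same port, coset and coordinate $t$. So $k_1^{e_1}\cdots k_m^{e_m}=1$ contradicts Lemma~\ref{lm:group}. Hence $N$ is faithful.

\textbf{Measure.}
The measure $\mu_N$ is the product of $\mu$, the Haar measure and the Lebesgue measure on $V_0$. The coordinate $t$ is constant on each cell, so cells are null. By Lemma~\ref{lm:limit}, $N$ is a modeling limit of the sequence.

\textbf{Strong finitary mass transport principle.}
Let $\rho$ be a definable relation, and let $A$, $B$, $a$ and $b$ satisfy the hypothesis of the principle. For $v\in V_0$, let $[v]$ be its component in the measure preserving graph $N[V_0]$. We call $v=(p,\gamma,t)\in A\cap V_0$ \emph{typical} if
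\begin{itemize}
\item the set $\{t':(p,\gamma,t')\in A\}$ has positive measure, and
\item for each port $e$ at a type in the component of $p$ in $R$, the set $\{k\in K:(p,\gamma k^e,t)\in A\}$ has positive Haar measure.
\end{itemize}
For a fixed $p$, there are only countably many such ports. So Fubini's theorem shows that almost every vertex of $A$ is typical.

Let $v=(p,\gamma,t)$ be typical, and let $w\in B$ satisfy $\rho(v,w)$. We claim that $w\in[v]$. If $w$ is not in the cell of $v$, then the pair $((p,\gamma,t'),w)$ is similar to $(v,w)$ for all but at most one $t'$. If $w$ is in the cell of $v$ but not in $[v]$, then the path from $v$ to $w$ leaves $[v]$ through a vertex $y=(e,\gamma K^e,t)$. Each vertex $v_k=(p,\gamma k^e,t)$, $k\in K$, is joined to $y$ by a path with the same types as the path from $v$ to $y$, and these paths enter $y$ along distinct edges. So $(v_k,w)$ is similar to $(v,w)$ for all but at most one $k$. In both cases, Lemma~\ref{lm:similar} gives infinitely many $v'\in A$ with $\rho(v',w)$, which is impossible. This proves the claim.

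Now apply~\eqref{eq:mtp} to the indicator function of the pairs $(v,w)\in A\times B$ with $w\in[v]$ and $\rho(v,w)$. The left side is at least $a\mu_N(A)$, and the right side is at most $b\mu_N(B)$.
\end{proof}

\section{Nowhere-dense classes}
\label{sec:main}

For a tree $T$ on $\NN$, let $\CC_T$ be the class of all subgraphs of the graphs $H_s$ with $s\in T$. This class is monotone, and it is nowhere-dense by Lemma~\ref{lm:tower}(d).

\begin{theorem}
\label{thm:wf}
The class $\CC_T$ admits strong modeling limits if and only if $T$ is well-founded.
\end{theorem}

\begin{proof}
Suppose that $T$ contains all prefixes $s_1,s_2,\ldots$ of an infinite sequence. By Theorem~\ref{thm:obstruction}, a first order convergent subsequence of $(H_{s_j})_{j\in\NN}$ has no strong modeling limit.

Now let $T$ be well-founded, and let $(G_n)_{n\in\NN}$ be a first order convergent sequence in $\CC_T$. We may assume that $|G_n|\to\infty$, and we may pass to subsequences freely. Choose $s_n\in T$ such that $G_n$ is a subgraph of $H_{s_n}$. The prefixes of the sequences $s_n$ form an infinite well-founded tree, so by K\H onig's Lemma some prefix $u$ has infinitely many children in this tree. Hence we may assume that each $s_n$ extends $u$, and that the entry $m_n$ following $u$ tends to infinity. By Lemma~\ref{lm:tower}(a), every cycle of $H_{s_n}$ of length at most $m_n$ lies in a $u$-piece.

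We encode $G_n$ by a colored graph $G'_n$. The vertices of $G_n$ receive a color of their own and are called \emph{original}. For each $u$-piece $Q$ containing an edge of $G_n$, fix an isomorphism from $Q$ to $H_u$, and do the following. Delete the edges of $G_n$ that lie in $Q$, and add a new vertex $c_Q$ whose color is the corresponding set of edges of $H_u$. Then join each end $v$ of a deleted edge to $c_Q$ by a new path of length two, and color its middle vertex with the vertex of $H_u$ corresponding to $v$.

The set of colors is finite and independent of $n$, and a single formula $\rho$ defines the adjacency relation of $G_n$ in $G'_n$. Each processed piece contains a position that belongs to $G_n$, and distinct pieces share no position. Therefore $|G'_n|\le(|H_u|+2)|G_n|$.

Consider a cycle of length $\ell$ in $G'_n$. Replace each of its passages through a vertex $c_Q$ with a path in $Q$ between the same original vertices. This gives a closed trail in $H_{s_n}$ with at most $\ell|H_u|$ edges. The trail contains a cycle. This cycle lies in no $u$-piece, because the edges of the trail in any one piece form a path. So $\ell|H_u|>m_n$, and the girth of $G'_n$ tends to infinity.

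Let $N$ be the modeling given by Theorem~\ref{thm:girth} for a first order convergent subsequence of $(G'_n)_{n\in\NN}$. Its set $V$ of original vertices has measure at least $1/(|H_u|+2)$. Let $M$ be the graph on $V$ with the adjacency relation $\rho$ and the normalized measure. Every formula about $M$ or $G_n$ translates to a formula about $N$ or $G'_n$ with all variables restricted to original vertices. So $M$ is a modeling limit of $(G_n)_{n\in\NN}$. It is strong because $\rho$ satisfies the principle in $N$.
\end{proof}

The main result follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each graph $G$, the set of trees $T$ with $G\in\CC_T$ is open. So the map $T\mapsto\CC_T$ is Borel. By Theorem~\ref{thm:wf}, the preimage under this map of the family of nowhere-dense monotone classes that admit strong modeling limits is the set of well-founded trees. Borel preimages of analytic sets are analytic, and the set of well-founded trees is not.
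\end{proof}

The argument is not sensitive to the strength of the convergence notion. Theorem~\ref{thm:obstruction} uses only sentences, whereas the modelings in the proof of Theorem~\ref{thm:wf} represent all formulas and satisfy the principle for all definable relations. So Theorem~\ref{thm:main} also holds for every notion of a Borel limit between these two.

Theorem~\ref{thm:main} does not exclude sufficient conditions, and it says nothing about particular families such as the classes with bounded expansion. It does show that every analytic sufficient condition is far from necessary: by the boundedness theorem~\cite[Theorem 31.2]{Kec95}, it fails for the classes $\CC_T$ of all well-founded trees above some countable rank. We do not know whether the family in Theorem~\ref{thm:main} is coanalytic.

\end{document}
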